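\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\cB}{{\cal B}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cL}{{\cal L}}
\newcommand{\dd}{\partial}
\newcommand{\bd}{\bar\partial}
\DeclareMathOperator{\Res}{Res}
\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\begin{center}
{\LARGE The Algebro-Geometric Data of the Purely Magnetic 2D Pauli Operator: a Proof by One Residue Identity}

\vspace{5mm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Grinevich, Mironov and Novikov found inverse spectral data for the purely magnetic 2D Pauli operator. The data consist of a curve with two components, exchanged by an antiholomorphic involution, and a divisor subject to a reality condition. We give a short proof of their theorem in every genus. It rests on one residue identity on one smooth component. The identity gives existence and uniqueness of the eigenfunction there, with no general position assumption, and hence the factorized equation. It also expresses the function $c$ that generates the magnetic field as a Hermitian form, so the reality of $c$ is visible. The formulas of genus $0$ and $1$ follow by substitution.
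\end{abstract}

\section{Introduction. The Pauli operator and its factorizable reduction}

Put $z=x+iy$, $\dd=\dd_x-i\dd_y$ and $\bd=\dd_x+i\dd_y$, so that $\dd\bd=\Delta$. Subscripts $z,\bar z$ denote the derivatives $\dd/2$, $\bd/2$. A real function $\Phi(x,y)$ defines the magnetic field $B=-\Delta\Phi$. The Pauli operator in this field, with no electric field, is $L^P=L_+\oplus L_-$, where
$$
L_\pm=-(\dd_x+i\Phi_y)^2-(\dd_y-i\Phi_x)^2\pm B .
$$
Both summands factorize:
\begin{equation}\label{Q}
L_+=QQ^+,\quad L_-=Q^+Q,\qquad Q=e^{\Phi}\,\dd\, e^{-\Phi},\quad Q^+=-e^{-\Phi}\,\bd\, e^{\Phi}.
\end{equation}
This factorization was used to find the ground states for rapidly decreasing fields by Aharonov and Casher \cite{AC}, and for periodic fields of nonzero flux by Dubrovin and Novikov \cite{DN}.

The algebro-geometric theory of 2D Schr\"odinger operators at one energy level began with Dubrovin, Krichever and Novikov \cite{DKN}. Cherednik \cite{Ch2} found the data of self-adjoint operators. Grinevich, Mironov and Novikov discovered that reducible curves give factorizable operators \cite{GMN2,GMN3}. The main result of their paper \cite{GMN1} is that a reducible curve with a condition of Cherednik type gives an operator of the form (\ref{Q}). {\bf Our purpose is to prove this theorem as simply as possible.}

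The text of \cite{GMN1} states the theorem and computes the cases $g=0,1$. The theorem is restated in \cite[\S5]{GMN4}. The proof of the equation is indicated in \cite[Theorem 1]{GMN2}, for a generic divisor, by an appeal to the standard scheme (see \cite{T} for that scheme on singular curves). Together with the reality statement, this route has four parts:
\begin{enumerate}[(i)]
\item build a basis of Baker--Akhiezer functions on the first component from theta functions, and solve the gluing equations;
\item obtain uniqueness from general position of the divisor, which must be assumed or checked, since the reality condition constrains it;
\item derive the equation by cancellation at infinity and at the nodes;
\item prove reality by Cherednik's residue calculation on both components.
\end{enumerate}
We keep (iii), and replace (i), (ii) and (iv) by the single identity (\ref{key}). The reality condition itself forces uniqueness, and existence then follows by counting dimensions. No theta function on the first component and no Riemann--Roch theorem on a singular curve is needed.

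The device behind (\ref{key}) is old. Pairing a Baker--Akhiezer function with the derivatives of a dual one, to get a triangular system, is familiar from the bilinear identity of KP theory; see \cite{Ch1,DJKM} and \cite[Lemma 3.4]{KS}. The case $m=0$ of (\ref{key}) is Cherednik's calculation restricted to one component. Functions $c$ that are sums of products appear in \cite[Corollary 1]{GMN2}. Our contribution is to use the pairing, with the terms coming from the nodes, to construct the eigenfunction and to compute $c$ in every genus.

The theorem is proved in Section 2. Section 3 and the Appendix contain applications and play no part in the proof. We do not discuss the conjectures of \cite{GMN1}, or its heuristic arguments on the spectrum of singular operators.

\section{Self-adjoint factorizable operators of any genus. The data and the residue identity}

{\bf The inverse spectral data} of \cite{GMN1} are as follows.
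\begin{enumerate}[a)]
\item Two compact connected Riemann surfaces $\Gamma',\Gamma''$ of genus $g\ge0$, with points $\infty_1\in\Gamma'$, $\infty_2\in\Gamma''$ and local parameters $1/k$, $1/k''$ at them. The curve $\Gamma=\Gamma'\cup\Gamma''$ has $n+1\ge1$ distinct nodes, different from the infinite points. The $j$-th node identifies $Q_j\in\Gamma'$ with $R_j\in\Gamma''$, $j=0,\dots,n$.

\item An antiholomorphic involution $\tau$ of $\Gamma$ exchanging the components, with $\tau\infty_1=\infty_2$ and $k''(\tau P)=-\overline{k(P)}$. It permutes the nodes:
$$
\tau Q_j=R_{j^*},\qquad \tau R_j=Q_{j^*},\qquad j^{**}=j.
$$

\item Effective divisors $\cD'$ on $\Gamma'$ and $\cD''$ on $\Gamma''$, of degrees $g+n$ and $g$, avoiding the nodes and the infinite points. Multiple points are allowed. There must exist meromorphic forms $\Omega'$ on $\Gamma'$ and $\Omega''$ on $\Gamma''$ with
\begin{equation}\label{real}
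\begin{gathered}
(\Omega')=\cD'+\tau\cD''-\infty_1-\sum_jQ_j,\\
(\Omega'')=\cD''+\tau\cD'-\infty_2-\sum_jR_j,\\
\Res_{Q_j}\Omega'+\Res_{R_j}\Omega''=0 .
\end{gathered}
\end{equation}
\end{enumerate}
Condition (\ref{real}) is the relation $\cD+\tau\cD\sim K+\infty_1+\infty_2$ for $\cD=\cD'+\cD''$, written out on the two components. We scale both forms by one constant so that $\Res_{\infty_1}\Omega'=-1$, and put
$$
\kappa_j=\Res_{Q_j}\Omega' .
$$
Then $\sum_j\kappa_j=1$, and $\Omega'=(1+O(1/k))\,dk/k$ near $\infty_1$.

As in \cite{GMN1}, the construction starts from the classical one-point Baker--Akhiezer function $\varphi(P,z)$ of $(\Gamma'',\infty_2,k'',\cD'')$. It is holomorphic in $z$ on an open set $U\ni0$ and meromorphic in $P\in\Gamma''\setminus\infty_2$, with poles bounded by $\cD''$. It satisfies $\varphi(P,0)=1$, and $e^{-k''z}\varphi=1+O(1/k'')$ is holomorphic near $\infty_2$. Such a function exists, with $\bC\setminus U$ discrete, if $\cD''$ is nonspecial, that is, if no nonzero holomorphic form vanishes on $\cD''$ (see \cite{K} and \cite[Ch.~III, \S1]{D}). We use only the properties just listed. Write $\varphi_j(z)=\varphi(R_j,z)$.

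For $z\in U$, let $\cB_z$ be the space of meromorphic functions $F$ on $\Gamma'\setminus\infty_1$ with poles bounded by $\cD'$ and with $e^{-k\bar z}F$ holomorphic at $\infty_1$:
$$
F=e^{k\bar z}\left(F_0+\frac{F_1}{k}+\frac{F_2}{k^2}+\dots\right).
$$

\begin{theorem}
For every $z\in U$ there is exactly one $\Psi\in\cB_z$ with $\Psi(Q_j)=\varphi_j(z)$ for $j=0,\dots,n$. It depends smoothly on $z$, and $\Psi\equiv1$ at $z=0$. Its leading coefficient $c=\Psi_0$ is
\begin{equation}\label{c}
c=\sum_{j=0}^n\kappa_j\,\varphi_j(z)\,\overline{\varphi_{j^*}(z)},\qquad\text{with}\quad \kappa_{j^*}=\bar\kappa_j .
\end{equation}
In particular $c$ is real and $c(0)=1$. Extend $\Psi$ to $\Gamma''$ by $\varphi$. Wherever $c\ne0$, we have on both components
\begin{equation}\label{eq}
(\dd-\dd\ln c)\,\bd\,\Psi=0 .
\end{equation}
For $\Phi=\frac12\ln|c|$ this is the equation $QQ^+(e^{-\Phi}\Psi)=0$, with the magnetic field $B=-\frac12\Delta\ln|c|$.
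\end{theorem}

The formulation in \cite{GMN1} says that $\alpha c$ is real for some constant $\alpha\neq0$. Thus one may always take $\alpha=1$.

To prove the theorem, reflect $\varphi$ to $\Gamma'$ and differentiate it:
$$
\chi(P,z)=\overline{\varphi(\tau P,z)},\qquad \chi_m=\frac{\dd^m\chi}{\dd\bar z^{\,m}},\qquad m\ge0 .
$$
These functions are meromorphic on $\Gamma'\setminus\infty_1$, with poles bounded by $\tau\cD''$. By b), near $\infty_1$,
$$
\chi_m=(-k)^m e^{-k\bar z}\,(1+O(1/k)).
$$

\begin{lemma}
There are smooth functions $a_{ml}(z)$ on $U$ such that for all $F\in\cB_z$ and all $m\ge0$,
\begin{equation}\label{key}
(-1)^mF_m+\sum_{l<m}a_{ml}\,F_l=\sum_{j=0}^n\kappa_j\,F(Q_j)\,\chi_m(Q_j).
\end{equation}
\end{lemma}

\begin{proof}
Consider the form $F\chi_m\Omega'$ on $\Gamma'$. The exponentials cancel, so it is meromorphic. The zeros of $\Omega'$ cancel the poles of $F$ and $\chi_m$, so it can have poles only at the $Q_j$ and at $\infty_1$. Its residues at the $Q_j$ add up to the right side of (\ref{key}). Near $\infty_1$ it equals
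$$
\left(F_0+\frac{F_1}{k}+\dots\right)(-k)^m\,(1+O(1/k))\,\frac{dk}{k},
$$
where the series $1+O(1/k)$ does not depend on $F$ and has coefficients smooth in $z$. The coefficient of $dk/k$ has the form of the left side of (\ref{key}), and it is minus the residue at $\infty_1$. The sum of all residues is zero.
\end{proof}

\begin{proof}[Proof of the Theorem]
{\bf 1. Uniqueness.} Suppose $F\in\cB_z$ vanishes at all $Q_j$. Then (\ref{key}) gives $F_0=0$, $F_1=0$, and so on. Hence $F\equiv0$.

\medskip\noindent
{\bf 2. Existence.} For a divisor $E$, let $H(E)$ be the space of meromorphic functions $f$ on $\Gamma'$ with $(f)\ge-E$. The form $d\chi/\chi$ has no residue at $\infty_1$, so the divisor $(\chi)$ of $\chi$ on $\Gamma'\setminus\infty_1$ has degree $0$. Multiplication by $\chi$ identifies $\cB_z$ with $H(\cD'-(\chi))$. Riemann's inequality $\dim H(E)\ge\deg E-g+1$ gives $\dim\cB_z\ge n+1$. Evaluation at $Q_0,\dots,Q_n$ is injective by Step 1, hence bijective. This gives $\Psi$. At $z=0$ the constant $1$ meets all the conditions.

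The same identity gives smoothness. For $F=\Psi$ the right sides of the triangular system (\ref{key}) are smooth in $z$. Therefore so are all the $\Psi_m$, and so are the Taylor coefficients of $\Psi\chi$ at $\infty_1$. Now $\Psi\chi$ lies in the fixed finite-dimensional space $H(\cD'+\tau\cD'')$, on which finitely many of these coefficients are linear coordinates. So $\Psi\chi$ is smooth in $z$, and we divide by $\chi$. At the zeros of $\chi$ and the points of the divisors, apply Cauchy's formula on a small circle to $\Psi$ times a local equation of $\cD'$. It follows that the derivatives of $\Psi$ in $z,\bar z$ have poles bounded by $\cD'$, and that the expansion at $\infty_1$ may be differentiated term by term.

\medskip\noindent
{\bf 3. Reality.} Identity (\ref{key}) with $F=\Psi$ and $m=0$ is the formula for $c$ in (\ref{c}). By (\ref{real}), the form $\overline{\tau^*\Omega''}$ on $\Gamma'$ has the same divisor as $\Omega'$, so it equals $s\Omega'$ for a constant $s$. Comparing residues at $Q_{j^*}$ gives $-\bar\kappa_j=s\kappa_{j^*}$. Summing over $j$ gives $s=-1$. Thus $\kappa_{j^*}=\bar\kappa_j$, and complex conjugation only permutes the terms of (\ref{c}).

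\medskip\noindent
{\bf 4. The equation.} On $\Gamma''$ we have $\bd\varphi=0$. On $\Gamma'$ put
$$
F=c\,\Psi_{z\bar z}-c_z\Psi_{\bar z}.
$$
Near $\infty_1$ we have $\Psi_{\bar z}=e^{k\bar z}(ck+O(1))$ and $\Psi_{z\bar z}=e^{k\bar z}(c_zk+O(1))$. The terms with $k$ cancel, so $F\in\cB_z$. Also $F(Q_j)=0$, because $\Psi(Q_j)=\varphi_j(z)$ is holomorphic. By Step 1, $F\equiv0$, which is (\ref{eq}). Finally, $\dd-\dd\ln c=e^{2\Phi}\dd e^{-2\Phi}$, so
$$
-e^{-\Phi}(\dd-\dd\ln c)\,\bd\,e^{\Phi}=(e^{\Phi}\dd e^{-\Phi})(-e^{-\Phi}\bd e^{\Phi})=QQ^+ .\qedhere
$$
\end{proof}

The coefficients in (\ref{c}) can be prescribed, so one never has to solve (\ref{real}) for the divisor.

\begin{proposition}\label{free}
Fix the data a), b) and a nonspecial divisor $\cD''$. Any nonzero numbers $\kappa_j$ with $\kappa_{j^*}=\bar\kappa_j$ and $\sum\kappa_j=1$ arise from some $\cD'$ satisfying c).
\end{proposition}

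\begin{proof}
Take a form on $\Gamma'$ whose only poles are simple, with residues $\kappa_j$ at $Q_j$ and $-1$ at $\infty_1$. Restriction of the $g$-dimensional space of holomorphic forms to $\tau\cD''$ is injective, hence bijective. So we can add a holomorphic form to get a form $\Omega'$ vanishing on $\tau\cD''$. Let $\cD'$ consist of its other $g+n$ zeros, and put $\Omega''=-\overline{\tau^*\Omega'}$.
\end{proof}

{\bf Ground states.} Suppose $c$ is smooth and positive on the whole plane. Define $L_\pm$ in $\cL_2(\bR^2)$ by closing the forms $\|Q^+u\|^2$ and $\|Qu\|^2$ on $C_0^\infty$. For a real linear form $W=pz+\bar p\bar z$, the functions
$$
\psi_W^+=e^{-pz}c^{-1/2},\qquad \psi_W^-=e^{\bar p\bar z}c^{1/2}
$$
satisfy $Q^+\psi_W^+=0$, $Q\psi_W^-=0$ and $|\psi_W^\pm|^2=(ce^W)^{\mp1}$.

\begin{proposition}\label{ground}
If $\psi=\psi_W^\pm$ is bounded, then $0$ is the bottom of the spectrum of $L_\pm$. If it is square integrable, it is an eigenvector.
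\end{proposition}

\begin{proof}
Let $N(r)=\iint_{|z|<r}|\psi|^2\,dx\,dy$. Take a smooth real cutoff $\theta_r$, equal to $1$ for $|z|\le r$ and to $0$ for $|z|\ge2r$, with $|\nabla\theta_r|\le2/r$. The value of the form on $\theta_r\psi$ is at most $4N(2r)/r^2$, and $\|\theta_r\psi\|^2\ge N(r)$. If $N$ is bounded, the first quantity tends to $0$ and $\theta_r\psi\to\psi$ in $\cL_2$. If $N\to\infty$ and $\psi$ is bounded, the first quantity stays bounded, so the Rayleigh quotient tends to $0$.
\end{proof}

In particular, for periodic $c>0$ the zero level lies in the spectrum of both sectors.

\section{The operators of low genus}

We now recover the formulas for $c$ in \cite[\S3]{GMN1}. They were obtained there by solving the gluing equations. Here it is enough to substitute $\varphi$ in (\ref{c}).

\subsection{Genus $g=0$. Exponential sums and the polygon of ground states}

Let $k$ and $p=k''$ be global coordinates on the two spheres. Let the nodes be $k=k_j$, $p=p_j$, with $k_{j^*}=-\bar p_j$, and let $\cD'=(a_1,\dots,a_n)$. Then $\varphi=e^{pz}$ and $\Omega'=\prod_i(k-a_i)\,dk/\prod_l(k-k_l)$. Hence
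$$
c=\sum_j\kappa_je^{W_j},\qquad W_j=p_jz-k_j\bar z,\qquad
\kappa_j=\frac{\prod_i(k_j-a_i)}{\prod_{l\ne j}(k_j-k_l)} .
$$
The residues of $\Psi\chi\Omega'$ determine that form, so we also get
$$
\Psi=e^{k\bar z}\,\frac{\prod_l(k-k_l)}{\prod_i(k-a_i)}\,\sum_j\frac{\kappa_je^{W_j}}{k-k_j}.
$$
An index with $j^*=j$ contributes a real exponential to $c$. A pair $j\ne j^*$ contributes two conjugate terms, which are purely trigonometric when $p_{j^*}=-p_j$.

Suppose that $j^*=j$ and $\kappa_j>0$ for all $j$. Let $T$ be the convex hull of the $-W_j$ in the plane of real linear forms.

\begin{proposition}
The state $\psi_W^+$ is bounded if and only if $W\in T$. It is square integrable if and only if $W$ is an interior point of $T$.
\end{proposition}

\begin{proof}
The function $ce^W$ lies between two positive constant multiples of $e^{h}$, where $h=\max_j(W_j+W)$. If $W\in T$, then $h\ge0$. If $W$ is interior, then $h\ge\delta|z|$ for some $\delta>0$. If $W\notin T$, a separating line gives a ray on which $h\to-\infty$. If $W$ is not interior, there is a ray on which $h\le0$. Then $h$ is bounded above on a half-strip around this ray, and the integral of $e^{-h}$ diverges.
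\end{proof}

\subsection{Genus $g=1$. The Bohm--Aharonov term}

Let $\Gamma''=\bC/\Lambda$ have coordinate $p$ and periods $2\omega_1,2\omega_2$. Take $\infty_2=0$ and $k''=-1/p$, and let $\cD''$ be the point $-d$. In terms of the Weierstrass functions,
$$
\varphi(p,z)=e^{-z\zeta(p)}\,\frac{\sigma(z+d+p)\,\sigma(d)}{\sigma(z+d)\,\sigma(p+d)} .
$$
Put $s_j(z)=e^{-z\zeta(R_j)}\sigma(z+d+R_j)\,\sigma(d)/\sigma(R_j+d)$. These functions are entire, and (\ref{c}) becomes
$$
c=\frac{\tilde c}{|\sigma(z+d)|^2},\qquad \tilde c=\sum_j\kappa_j\,s_j\,\overline{s_{j^*}} .
$$
The terms of Types 1 and 2 in \cite{GMN1} correspond to $j^*=j$ and $j^*\ne j$.

The shift $z\to z+2\omega_i$ multiplies $\varphi_j$ by
$$
\mu_{ij}=\exp\bigl(2\zeta(\omega_i)R_j-2\omega_i\zeta(R_j)\bigr).
$$
So $c$ is periodic if $\mu_{ij}\overline{\mu_{ij^*}}=1$ for all $i,j$. Suppose this holds and $\tilde c>0$. Then, in the sense of distributions,
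$$
B=\tilde B+2\pi\sum_{\lambda\in\Lambda}\delta(z+d-\lambda),\qquad \tilde B=-\tfrac12\Delta\ln\tilde c .
$$
The flux of $B$ through a cell is zero, because $\ln c$ is periodic. Therefore {\bf $\tilde B$ is a smooth periodic field of flux $-2\pi$, that is, one quantum.}

{\bf Example.} Take $n=1$, $R_0=\omega_1$, $R_1=\omega_2$, $j^*=j$, and positive $\kappa_0,\kappa_1$ with sum $1$. Such data exist by Proposition \ref{free}. Legendre's relation gives $\mu_{ij}=\pm1$. The functions $s_0,s_1$ have no common zero, so $\tilde c>0$.

\section{Appendix: The flux through a large disc}

Let $c=\sum\kappa_je^{W_j}$, with $\kappa_j>0$ and distinct real linear forms $W_j=r\,w_j(\theta)$ in polar coordinates. Put $I=\max_jw_j$. When $0\in T$, this is the indicator of growth of \cite{GMN1}. The derivative $\dd_r\ln c$ is the mean of the $w_j$ with weights $\kappa_je^{W_j}/c$. Comparing $c$ with a term for which $w_i=I$ gives
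$$
0\le I-\dd_r\ln c\le\sum_{i\ne j}\frac{\kappa_j}{\kappa_i}\,|w_i-w_j|\,e^{-r|w_i-w_j|}.
$$
Each difference $w_i-w_j$ has only simple zeros, so the right side has integral $O(r^{-2})$ over the circle. Green's formula now gives the estimate of the regularized flux found in \cite{GMN1}:
$$
\iint_{|z|<r}B\,dx\,dy=-\frac r2\int_0^{2\pi}\dd_r\ln c\;d\theta
=-\frac r2\int_0^{2\pi}I(\theta)\,d\theta+O(1/r).
$$

\end{document}
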